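# Bound states for periodic Schrödinger equations with arbitrary defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $-\Delta u+V(x)u=Q(x)|u|^{q-2}u$ in $\mathbb R^N$, where $V$ and $Q$ approach periodic functions at infinity and $0$ lies outside the spectrum of the limiting operator. For a nonconstant background and without symmetry, the existence results known to us require either that the perturbation lower the energy or that the periodic problem satisfy a discreteness condition. We prove existence without these hypotheses. In every periodic medium, every small perturbation admits a nontrivial $H^1$ solution. If the centres of the periodic ground states miss one point of $\mathbb R^N$, then every perturbation does, whatever its sign, size and rate of decay. The results cover all subcritical powers below the spectrum, and the cubic nonlinearity in every spectral gap. The proofs rely on the compactly supported cohomology of the set of ground states.

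## 1 Introduction

We look for nontrivial real solutions of
$$-\Delta u+V(x)u=Q(x)|u|^{q-2}u,\qquad u\in H:=H^1(\mathbb R^N),\tag{1.1}$$
where $N\ge1$, $q>2$, and $q<2N/(N-2)$ if $N\ge3$. The coefficients describe a periodic *medium* $(V_0,Q_0)$ perturbed by a *defect* $(V-V_0,Q-Q_0)$. We write $L=-\Delta+V$ and $L_0=-\Delta+V_0$, and assume the following.

**(H1)** $V_0,Q_0\in L^\infty$ are $\mathbb Z^N$-periodic, $\operatorname{ess\,inf}Q_0>0$, and $0\notin\sigma(L_0)$.

**(H2)** Either $\sigma(L_0)\subset(0,\infty)$, or $q$ is an even integer.

**(H3)** $V,Q\in L^\infty$, $\operatorname{ess\,inf}Q>0$, and $V-V_0$ and $Q-Q_0$ tend to $0$ at infinity.

The second option in (H2) includes gap solitons for the cubic equation in dimensions $N\le3$. Any other common period reduces to $1$ by a dilation.

The solutions of (1.1) are the critical points of the energy
$$J(u)=\frac12B(u,u)-\frac1q\int Q|u|^q,\qquad B(u,v)=\int\nabla u\cdot\nabla v+Vuv .$$
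Let $J_0$ be the energy of the periodic problem, and set
$$m:=\inf\{J_0(u):u\neq0,\ J_0'(u)=0\},\qquad \mathcal G:=\{u:J_0'(u)=0,\ J_0(u)=m\}.$$
It is known that $m>0$ and that the set $\mathcal G$ of *ground states* is nonempty [15, 16]. The group $\mathbb Z^N$ acts on $\mathcal G$ by translations.

### 1.1 Aim of the paper and main results

Our aim is to decide whether (1.1) has a solution when nothing is known about the defect beyond (H3). The difficulty is that a repulsive defect sends minimizing sequences to infinity, so that a solution has to be found above the level $m$. Earlier work deals with this in three ways.

The first is to assume that the defect lowers the energy, for instance $V\le V_0$ and $Q\ge Q_0$. This goes back to Lions [11]. For spectral gaps, see Li and Szulkin [10] and Tang [18].

The second is to assume that the low-energy solutions of the periodic problem are finite in number up to translations, as in Alama and Li [1], or countable, as in Montecchiari [14]. These authors obtain infinitely many solutions. See Alessio, Caldiroli and Montecchiari [2] for generic results. Such hypotheses are hard to check for a given medium, and they fail for every layered medium when $N\ge2$.

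The third applies to constant backgrounds, where the positive solution at infinity is unique. We refer to Benci and Cerami [5], Bahri and Li [3], Bahri and Lions [4], and Évéquoz and Weth [8]. For large defects one then needs a one-sided exponential bound or, as in the recent work of Zhang [19], a prescribed asymptotic profile.

#### 1.1.1 General media

Our first result places no condition on the solutions of the periodic problem.

**Theorem 1.** *Assume (H1) and (H2). For every $\varepsilon>0$ there is $\kappa>0$ with the following property. If (H3) holds and $\|V-V_0\|_\infty+\|Q-Q_0\|_\infty\le\kappa$, then (1.1) has a nontrivial solution with $J(u)\le m+\varepsilon$.*

#### 1.1.2 Pinned media

A *centre map* is a continuous map $\beta:\mathcal G\to\mathbb R^N$ such that $\beta(u(\cdot-z))=\beta(u)+z$ for $z\in\mathbb Z^N$. An example is $\beta_0(u)=y$, where $y$ is determined by
$$\int\arctan(x_i-y_i)\,|u|^q\,dx=0,\qquad i=1,\dots,N.$$
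By the implicit function theorem, $\beta_0$ is $C^1$ on $H\setminus\{0\}$. The next assumption says that ground states cannot sit everywhere.

**(H4)** Some centre map is not onto.

It allows $\mathcal G$ to be connected, singular, and invariant under translations in up to $N-1$ directions.

**Theorem 2.** *Assume (H1)–(H4). Then one of the following holds:*

1. *Equation (1.1) has a nontrivial solution with $J(u)\le m$.*
2. *Equation (1.1) has infinitely many solutions, whose energies decrease strictly to $m$.*

**Corollary 1.** *Assume (H1)–(H3).*

(i) *If $\sigma(L)\subset(0,\infty)$, the solutions in Theorems 1 and 2 can be taken positive.*

(ii) *Assume also (H4). Suppose either that $\sigma(L_0)\subset(0,\infty)$, $V\ge V_0$, $Q\le Q_0$ and the defect is nonzero, or that $V=V_0$ and $Q<Q_0$ a.e. Then alternative 2 of Theorem 2 holds.*

Theorem 2 follows from a description of the media for which it could fail. Throughout, $H^*_c$ denotes sheaf cohomology with compact supports and coefficients in $\mathbb F_2$.

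**Theorem 3.** *Assume (H1)–(H3), and suppose that for some $\varepsilon>0$ equation (1.1) has no nontrivial solution with $J(u)\le m+\varepsilon$. Then every group $H^j_c(\mathcal G)$ is finite, and every centre map induces a nonzero homomorphism $H^N_c(\mathbb R^N)\to H^N_c(\mathcal G)$. In particular, every centre map is onto and $\mathcal G$ has no compact connected component.*

**Remark 1.1.** We do not treat large defects in media that violate (H4). These include the constant media, where the question is whether the decay hypothesis of [4] can be removed. For $N=1$, Theorem 2 is false without (H4); see Example 3.1.

Section 2 contains the proofs. In Section 3 we verify (H4) for several classes of media.

## 2 Proofs of the results

After an outline in Subsection 2.1, we collect the variational tools in Subsection 2.2 and study $\mathcal G$ in Subsection 2.3. Subsection 2.4 is purely topological. The main deformation is built in Subsection 2.5, and the proofs are completed in Subsection 2.6. We assume (H1) and (H2) throughout.

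### 2.1 Outline and comparison with earlier work

In [3, 5, 8], uniqueness at infinity plays two roles. It provides an interval of levels above $m$ where compactness holds, and it identifies the positive ground states with $\mathbb R^N$, so that a degree argument applies. We recover the interval from real analyticity, and we replace the degree by the whole of $H^*_c(\mathcal G)$. The argument has two steps.

1. If there is no solution of energy at most $m+\varepsilon$, the gradient flow pushes to infinity all the ground states that are far from the defect. The remaining ones form a relatively compact set, so $H^*_c(\mathcal G)$ is finite in each degree. For a small defect it vanishes.
2. For a space with a cocompact $\mathbb Z^N$-action and a centre map, this finiteness forces the centre map to be nontrivial in degree $N$.

A compact isolated set of ground states, such as the hypotheses of [1, 14] provide, makes $H^0_c(\mathcal G)$ infinite. The degree used in [3, 5] lives in $H^N_c(\mathcal G)$. Our proof also exploits the degrees in between.

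### 2.2 Preliminary results

We write $\|\cdot\|$ for the norm of $H$ and $\|\cdot\|_q$ for that of $L^q$. Under (H3), Weyl's theorem gives $0\notin\sigma_{\rm ess}(L)$. Hence $H=E\oplus F^0\oplus F^-$, where $E$ and $F^-$ are the positive and negative spectral subspaces and $F^0=\ker L$ has finite dimension. Put $F=F^0\oplus F^-$ and write $u=u^++u^0+u^-$. Then
$$\|u^\pm\|^2\le C|B(u^\pm,u^\pm)|,\qquad\|u^0\|\le C\|u^0\|_q,\tag{2.1}$$
and therefore
$$\|w\|^2\le C\big(-B(w,w)+\|w\|_q^2\big)\qquad\text{for }w\in F.\tag{2.2}$$

To treat Theorems 1 and 3 together, we call a sequence $(V_n,Q_n)$ *admissible* if it is constant and satisfies (H3), or if it converges uniformly to $(V_0,Q_0)$. The associated objects carry the index $n$. In the second case, after discarding finitely many terms, $\sigma(L_n)$ stays away from $0$ and $Q_n$ is bounded below by a positive constant. In both cases the constants below are thus independent of $n$.

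**Lemma 2.1.** *For an admissible sequence, suppose that $J_n(u_n)$ is bounded and $J_n'(u_n)\to0$. Then $(u_n)$ is bounded, and $J_n(u_n)=\frac{q-2}{2q}\int Q_n|u_n|^q+o(1)$.*

*Proof.* The identity $J(u)-\frac12J'(u)u=\frac{q-2}{2q}\int Q|u|^q$ gives $\|u_n\|_q^q\le C(1+\|u_n\|)$. Testing $J_n'(u_n)$ with $u_n^\pm$ gives $\|u_n^\pm\|\le C\|u_n\|_q^{q-1}+o(1)$. By (2.1),
$$\|u_n\|\le C(1+\|u_n\|_q^{q-1})\le C(1+\|u_n\|^{(q-1)/q}).$$
Both claims follow. ∎

We next recall the generalized Nehari reduction of Pankov [15] and Szulkin and Weth [16, 17]. Let $S=\{v\in E:B(v,v)=1\}$. For $u\notin F$, set
$$\iota(u)=u^+/B(u^+,u^+)^{1/2}\in S,\qquad \hat E(u)=\{tu+w:t\ge0,\ w\in F\}=\hat E(\iota(u)).$$

**Lemma 2.2.** *For $u\notin F$, the functional $J$ has a unique maximum point $P(u)$ on $\hat E(u)$. The map $P$ is continuous, and every nontrivial solution satisfies $u\notin F$ and $P(u)=u$. The function $\Psi=J\circ P$ is $C^1$ on $S$, and*
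$$\Psi(v)\ge c>0,\qquad\|J'(P(v))\|\le C\|\Psi'(v)\|\qquad\text{for } v\in S.$$

*Proof.* For $\tilde u=tu+w$, direct expansion gives
$$J(u)-J(\tilde u)+J'(u)\Big(\tfrac{t^2-1}2u+tw\Big)=-\tfrac12B(w,w)+\int Q\,\Gamma(t,u,\tilde u),\tag{2.3}$$
where
$$\Gamma(t,a,b)=\tfrac12|a|^{q-2}(b-ta)^2+\Big(\tfrac1q|b|^q+\tfrac{q-2}{2q}|a|^q-\tfrac12|a|^{q-2}b^2\Big).$$
By Young's inequality the last bracket is nonnegative, and it vanishes only if $|a|=|b|$. So a nonzero critical point of $J$ on a half-space $\hat E(v)$ is its strict global maximum point. Such a point has positive energy and thus lies outside $F$.

For $v\in S$ we have $J(tv)\ge t^2/2-Ct^q$, so $\sup_{\hat E(v)}J\ge c>0$. We claim that $\{J\ge0\}\cap\hat E(v)$ is bounded, uniformly for $v$ in a compact subset of $S$. Otherwise there are $u_k=t_kv_k+w_k$ with $v_k$ convergent, $J(u_k)\ge0$ and $\|u_k\|\to\infty$. Then $\|u_k\|_q^q\le Ct_k^2$ and $\|w_k^-\|\le Ct_k$. So $u_k/\|u_k\|$ tends to $0$ in $L^q$, hence weakly in $H$. Its components in $E$ and $F^0$ lie in compact sets and therefore tend to $0$ strongly. The component in $F^-$ then does too, which is absurd.

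As $J$ is weakly upper semicontinuous on $\hat E(v)$, the maximum point $u=P(v)$ exists. It is bounded on compact sets and satisfies $B(u^+,u^+)\ge2c$. By [17, Chapter 4], these properties and the uniqueness above imply that $P$ is continuous, that $\Psi$ is $C^1$, and that
$$\Psi'(v)=B(u^+,u^+)^{1/2}J'(u)|_{T_vS}.$$
Since $J'(u)$ vanishes on $\mathbb Rv\oplus F$, the last estimate follows. ∎

**Lemma 2.3.** *For an admissible sequence, let $(u_n)$ be bounded, with $\liminf\|u_n\|_q>0$ and $J_n'(u_n)\to0$. Then $u_n\notin F_n$ for large $n$, and $\|P_n(u_n)-u_n\|\to0$.*

*Proof.* The first claim follows from $B_n(u_n,u_n)=\int Q_n|u_n|^q+o(1)$. Write $P_n(u_n)=t_nu_n+w_n$, and let $D_n\ge0$ be the corresponding right-hand side of (2.3). Maximality gives
$$D_n\le o(1)(1+t_n^2+\|w_n\|^2).$$
Young's inequality gives $\Gamma(t,a,b)\ge\frac1{2q}|b|^q+(\frac{t^2}4-C)|a|^q$. With (2.2), this yields $D_n\ge c(t_n^2+\|w_n\|^2)-C$. So $t_n$ and $w_n$ are bounded, and $D_n\to0$.

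For $t\ge0$ and $(a,b)\ne(0,0)$, the function $\Gamma$ vanishes only if $t=1$ and $b=a$. By homogeneity and compactness, for bounded $t\geq0$ and every $\theta>0$,
$$|b-ta|^q+|t-1|^q|a|^q\le\theta(|a|^q+|b|^q)+C_\theta\Gamma(t,a,b).$$
Hence $\|w_n\|_q\to0$ and $t_n\to1$. Since also $B_n(w_n,w_n)\to0$, (2.2) gives $w_n\to0$ in $H$. ∎

**Lemma 2.4.**

(i) *A Palais–Smale sequence for $J_0$ at a level $c\in(0,2m)$ converges, up to a subsequence and integer translations.*

(ii) *Assume (H3). If $u_n\rightharpoonup0$, then $(J-J_0)(u_n)\to0$ and $(J-J_0)'(u_n)\to0$.*

*Proof.* (i) By Lemma 2.1, the sequence is bounded and does not tend to $0$ in $L^q$. By Lions' lemma [11], after translations it has a weak limit $U\ne0$, which is a solution. Suppose that $u_n-U\not\to0$ in $L^q$. The same lemma gives translations tending to infinity along which $u_n$ converges weakly to a second nontrivial solution $U'$. Lemma 2.1 then yields $c\ge J_0(U)+J_0(U')\ge2m$, which is false. So $u_n\to U$ in $L^q$, and then in $H$ because $L_0:H\to H^*$ is invertible.

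(ii) This follows from (H3) and Rellich's theorem. ∎

We record three consequences.

- Ekeland's principle gives $m=\inf\Psi_0$.
- The quotient $\mathcal G/\mathbb Z^N$ is compact. Hence every centre map $\beta$ is proper and uniformly continuous, $\mathcal G$ is locally compact, and ground states $U_n$ tend weakly to $0$ exactly when $|\beta(U_n)|\to\infty$.
- Under (H3), Lemmas 2.3 and 2.4(ii) give, for $U\in\mathcal G$,
$$\|P(U)-U\|\to0\quad\text{and}\quad\Psi(\iota(U))\to m\qquad\text{as }|\beta(U)|\to\infty.\tag{2.4}$$
In particular, $\inf\Psi\le m$.

### 2.3 The structure of the set of ground states

For general $q$, the functional $J_0$ is not analytic on $H$. We use instead the analyticity of powers on a cone of positive functions, an idea due to Dancer [7].

**Lemma 2.5.** *Let $U\in\mathcal G$ and $d=\dim\ker J_0''(U)$. There are a ball $D\subset\mathbb R^d$ about $0$ and a $C^1$ embedding $D\ni\xi\mapsto u_\xi\in H$, with $u_0=U$, such that $f(\xi)=J_0(u_\xi)$ is real analytic. The critical points of $J_0$ near $U$ are exactly the $u_\xi$ with $\nabla f(\xi)=0$.*

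*Proof.* The operator $J_0''(U)$ is a symmetric compact perturbation of $L_0$. Choose $\ell_1,\dots,\ell_d\in C_c^\infty$ such that $\ell(v)=(\int\ell_iv)_i$ is bijective on its kernel, and consider the system
$$J_0'(u)=\sum_i\lambda_i\ell_i,\qquad\ell(u-U)=\xi.\tag{2.5}$$
Its linearization in $(u,\lambda)$ at $(U,0)$ is Fredholm of index $0$. It is also injective: testing the first equation with the kernel gives $\lambda=0$, and the second equation then gives $v=0$. So (2.5) has a locally unique $C^1$ solution $(u_\xi,\lambda(\xi))$. Differentiation gives $\nabla f=\lambda$.

It remains to prove that $\lambda$ is analytic. If $q$ is an even integer, then $J_0$ is a polynomial and the analytic implicit function theorem applies.

Suppose now that $\sigma(L_0)\subset(0,\infty)$, so that $F=\{0\}$ for the periodic problem. If $U$ changed sign, its positive and negative parts would each have energy at least $\inf\Psi_0=m$, which is impossible. By elliptic regularity and Harnack's inequality, we may therefore assume that $U$ is positive, continuous and tends to $0$ at infinity. The operator $G=L_0^{-1}$ preserves positivity, and $G(Q_0U^{q-1})=U$. It therefore maps
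$$Z=\{g:g/U^{q-1}\in L^\infty\}\quad\text{boundedly into}\quad Y=\{v\in H:v/U\in L^\infty\},$$
where both spaces carry their natural norms. The map $v\mapsto(U+v)^{q-1}=U^{q-1}(1+v/U)^{q-1}$ is analytic from a neighbourhood of $0$ in $Y$ into $Z$, and $\ell_i\in Z$. After applying $G$ to its first equation, (2.5) becomes an analytic system on $Y\times\mathbb R^d$ with injective linearization. To conclude by the Fredholm alternative and the implicit function theorem, it suffices to show that
$$Tv=G(Q_0U^{q-2}v)$$
is compact on $Y$.

Let $\psi$ be the positive periodic principal eigenfunction, normalized by $\max\psi=1$. Thus $L_0\psi=\mu\psi$ with $\mu>0$. Put $\omega=U/\psi$. For $\eta>0$, let $K=\{\omega\ge\eta\}$, a compact set, and let
$$\Theta(s)=(q-1)\eta^{q-2}s-s^{q-1}\quad(0\le s\le\eta),\qquad\Theta(s)=\Theta(\eta)\quad(s\ge\eta).$$
This function is $C^1$, concave and nondecreasing. We have $\psi\Theta(\omega)\in H$ and
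$$\begin{aligned}L_0(\psi\Theta(\omega))&=\mu\psi\big(\Theta(\omega)-\omega\Theta'(\omega)\big)+\Theta'(\omega)L_0U-\psi\Theta''(\omega)|\nabla\omega|^2\\&\ge\mu(q-2)\psi\min(\omega,\eta)^{q-1}\ \ge\ \mu(q-2)\,U^{q-1}1_{K^c}.\end{aligned}$$
Hence $G(U^{q-1}1_{K^c})\le C\eta^{q-2}U$. Moreover, $U^{q-1}1_{K^c}\to0$ in $L^{q/(q-1)}$ as $\eta\to0$. So the norm of $v\mapsto T(1_{K^c}v)$ on $Y$ tends to $0$.

Finally, fix $s>\max(N,2)$. The restriction map $Y\to L^s(K)$ is compact by Rellich's theorem. If $g\in L^s$ is supported in $K$, local estimates give $|Gg|\le MU$ on $K$, with $M=C_K\|g\|_s$. Testing with $(\pm Gg-MU)_+$ extends this bound to $\mathbb R^N$. So $G:L^s(K)\to Y$ is bounded and $v\mapsto T(1_Kv)$ is compact. Hence $T$ is compact. ∎

**Proposition 2.1.**

(i) *There is $\varepsilon_0\in(0,m)$ such that $m$ is the only critical value of $J_0$ in $(0,m+\varepsilon_0]$.*

(ii) *The set $\mathcal G$ is locally contractible. For small $\delta>0$ there is a retraction $r$ of $\mathcal U_\delta=\{u:\operatorname{dist}(u,\mathcal G)<\delta\}$ onto $\mathcal G$ such that $\|r(u)-u\|\to0$ uniformly as $\operatorname{dist}(u,\mathcal G)\to0$.*

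*Proof.* By Łojasiewicz's gradient inequality [12], an analytic function $f$ equals $f(0)$ at all its critical points near $0$. Thus all critical points of $J_0$ near a ground state are ground states. Together with Lemma 2.4(i), this proves (i).

It also shows that $\mathcal G$ is locally homeomorphic to a real analytic set. Such sets are triangulable [12], so $\mathcal G$ is locally contractible and is locally an absolute neighbourhood retract (ANR). A separable metric space that is locally an ANR is an ANR [9]. Hence the compact space $\mathcal G/\mathbb Z^N$ is a retract of a neighbourhood in the metric space $(H\setminus\{0\})/\mathbb Z^N$.

By compactness, the displacement of this retraction tends uniformly to $0$ near $\mathcal G/\mathbb Z^N$. The quotient map is isometric on balls of a fixed radius centred on $\mathcal G$. So for small $\delta$ the retraction lifts to the required map $r$. ∎

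### 2.4 An abstract topological lemma

The next lemma is a variant of Milnor's duality argument for infinite cyclic coverings [13].

**Lemma 2.6.** *Let $\mathbb Z^N$ act on a nonempty locally compact metrizable space $X$, and let $\beta:X\to\mathbb R^N$ be continuous, proper and equivariant. If every $H^j_c(X)$ is finite, then $\beta^*:H_c^N(\mathbb R^N)\to H_c^N(X)$ is nonzero.*

*Proof.* Let $\pi:Y\to Y/\langle s\rangle$ be an infinite cyclic covering of locally compact spaces. The exact sequence of sheaves $0\to\pi_!\mathbb F_2\xrightarrow{s-1}\pi_!\mathbb F_2\to\mathbb F_2\to0$ gives the exact sequence
$$\cdots\to H^i_c(Y)\xrightarrow{s-1}H_c^i(Y)\xrightarrow{\pi_!}H^i_c(Y/\langle s\rangle)\xrightarrow{\partial}H_c^{i+1}(Y)\to\cdots\tag{2.6}$$
It is natural for proper equivariant maps.

For $0\le j\le N$ and a tuple $\mathbf n=(n_1,\dots,n_j)$ of positive integers, let
$$X_{\mathbf n}=X/(n_1\mathbb Z\times\dots\times n_j\mathbb Z\times\{0\}).$$
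By (2.6) and induction on $j$, all the groups $H^i_c(X_{\mathbf n})$ are finite. The last $N-j$ components of $\beta$ define a proper map $X_{\mathbf n}\to\mathbb R^{N-j}$. Let $\tau_{\mathbf n}\in H_c^{N-j}(X_{\mathbf n})$ be the pull-back of the generator.

We prove by downward induction on $j$ that $\tau_{\mathbf n}\ne0$ for all $\mathbf n$. The case $j=0$ is the lemma. For $j=N$, the space $X_{\mathbf n}$ is compact and nonempty, and $\tau_{\mathbf n}=1$.

Let $j<N$ and $Y=X_{\mathbf n}$, and let $t$ denote the action of $e_{j+1}$ on $Y$. Consider the coverings
$$\pi_n:Y\to X_{(\mathbf n,n)}=Y/\langle t^n\rangle,\qquad p_n:X_{(\mathbf n,n)}\to X_{(\mathbf n,1)}.$$
For a translation of $\mathbb R^l$, the map $\partial:H_c^{l-1}(S^1\times\mathbb R^{l-1})\to H^l_c(\mathbb R^l)$ in (2.6) is an isomorphism. By naturality, $\partial\tau_{(\mathbf n,1)}=\tau_{\mathbf n}$.

Suppose that $\tau_{\mathbf n}=0$. Then $\tau_{(\mathbf n,1)}=\pi_{1!}a$ for some $a\in H_c^{N-j-1}(Y)$. Now $\pi_{1!}=p_{n!}\pi_{n!}$, and $p_n^*p_{n!}$ is the sum of the deck transformations of $p_n$. Therefore
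$$\tau_{(\mathbf n,n)}=p_n^*\tau_{(\mathbf n,1)}=\pi_{n!}(a+ta+\dots+t^{n-1}a).$$
As $H_c^{N-j-1}(Y)$ is finite, $t^ka=a$ for some $k\ge1$. For $n=2k$ the sum vanishes, which contradicts the induction hypothesis. ∎

### 2.5 Pushing the ground states to infinity

Fix a centre map $\beta$ and put $\mathcal G_R=\{U\in\mathcal G:|\beta(U)|\ge R\}$.

**Proposition 2.2.** *Let $0<\varepsilon\le\varepsilon_0$. Let $(V_n,Q_n)$ be an admissible sequence whose terms satisfy (H3), and suppose that no $J_n$ has a nontrivial critical point of energy at most $m+\varepsilon$. Then the restriction map $H^*_c(\mathcal G)\to H^*_c(\mathcal G_R)$ is zero for some $R\ge0$. If $(V_n,Q_n)\to(V_0,Q_0)$ uniformly, one can take $R=0$.*

*Proof.* **Step 1: Palais–Smale sequences.** Fix one term of the sequence and drop its index. Let $(v_k)$ be a Palais–Smale sequence for $\Psi$ at a level $c\le m+\varepsilon$. By Lemmas 2.1 and 2.2, $c>0$ and $P(v_k)$ is a bounded Palais–Smale sequence for $J$. Each of its weak limits is a solution of energy at most $c$, and hence is zero. By Lemma 2.4(ii), $P(v_k)$ is a Palais–Smale sequence for $J_0$. Lemma 2.4(i) and Proposition 2.1(i) now give $c=m$.

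Using (2.4) and Ekeland's principle, we conclude that $\inf\Psi=m$. Moreover,
$$\inf\{\|\Psi'(v)\|:a\le\Psi(v)\le m+\varepsilon\}>0\qquad\text{for every }a>m.\tag{2.7}$$

**Step 2: low sublevel sets.** Let $v_n,v_n'\in S_n$ satisfy $\Psi_n(v_n)\to m$ and $\|v_n-v_n'\|\to0$. We claim that
$$\operatorname{dist}(P_n(v_n),\mathcal G)\to0,\qquad\|P_n(v_n)-P_n(v_n')\|\to0,\tag{2.8}$$
and that $P_n(v_n)\rightharpoonup0$ if the sequence of coefficients is constant.

Ekeland's principle gives $\bar v_n\in S_n$ with $\|\bar v_n-v_n\|\to0$, $\Psi_n(\bar v_n)\to m$ and $\Psi_n'(\bar v_n)\to0$. The sequence $\bar u_n=P_n(\bar v_n)=t_n\bar v_n+w_n$ is bounded, and it is a Palais–Smale sequence for $J_0$ at level $m$. In the constant case this follows from Step 1, which also gives $\bar u_n\rightharpoonup0$. In the other case it follows from uniform convergence of the coefficients. Thus $\operatorname{dist}(\bar u_n,\mathcal G)\to0$.

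Since $t_n$ is bounded, $u_n=t_nv_n+w_n$ differs from $\bar u_n$ by $o(1)$. Hence $J_n'(u_n)\to0$, and Lemma 2.3 gives
$$P_n(v_n)=P_n(u_n)=\bar u_n+o(1).$$
The same argument applies to $v_n'$, and the claim follows.

**Step 3: choice of constants.** Choose $\eta>0$ so that $|\beta(U)-\beta(U')|\le1$ whenever $U,U'\in\mathcal G$ and $\|U-U'\|\le3\eta$. Choose $\delta\le\eta$ so that $\|r(u)-u\|\le\eta$ on $\mathcal U_\delta$.

Since (2.8) also holds along subsequences, there are $\varepsilon_1\in(0,\varepsilon]$ and $\sigma>0$ with the following property for all large $n$. The set $\Sigma_n=\{\Psi_n\le m+\varepsilon_1\}$ satisfies $P_n(\Sigma_n)\subset\mathcal U_\delta$, and $\|P_n(v)-P_n(v')\|\le\eta$ for $v,v'\in\Sigma_n$ with $\|v-v'\|\le\sigma$.

We now fix a large $n$, drop the index, and choose $R$ so that
$$U\notin F,\qquad\|P(U)-U\|<\delta,\qquad\iota(U)\in\Sigma\qquad\text{for all }U\in\mathcal G_R.\tag{2.9}$$
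In the constant case this is possible by (2.4). In the other case, $J_n'\to0$ and $J_n\to m$ uniformly on $\mathcal G$, so Lemma 2.3 gives (2.9) with $R=0$ when $n$ is large.

The continuous map $\rho=r\circ P:\Sigma\to\mathcal G$ satisfies
$$|\beta(\rho(v))-\beta(\rho(v'))|\le1\qquad\text{if }\|v-v'\|\le\sigma.\tag{2.10}$$
Step 2, applied to the constant sequence formed by our fixed term, also gives
$$|\beta(\rho(v))|\to\infty\qquad\text{as }\Psi(v)\to m.\tag{2.11}$$

**Step 4: the deformation.** Let $\alpha\in H^j_c(\mathcal G)$. It comes from $H^j_c(\{|\beta|<R'\})$ for some $R'$, so its restriction to $\mathcal G_{R'}$ is zero. By (2.11), there is $a\in(m,m+\varepsilon_1)$ such that $\rho(\{\Psi\le a\})\subset\mathcal G_{R'}$.

The closed set $\Sigma$ contains no critical point of $\Psi$. On a neighbourhood of it, choose a bounded, locally Lipschitz tangent field $W$ with $\Psi'(v)W(v)\ge\frac12\|\Psi'(v)\|$. The flow $\phi_s$ of $-W$ is defined on $\Sigma$ for all $s\ge0$ and preserves $\Sigma$. By (2.7), there is a finite $T$ with $\phi_T(\Sigma)\subset\{\Psi\le a\}$.

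Using (2.9), concatenate the two homotopies of maps $\mathcal G_R\to\mathcal G$
$$U\mapsto r\big((1-s)U+sP(U)\big)\quad(0\le s\le1),\qquad U\mapsto\rho\big(\phi_s(\iota(U))\big)\quad(0\le s\le T).$$
The first moves the centre by at most $1$. By (2.10) and the bound on $W$, the second moves it by at most $1+CT/\sigma$. Since $\beta$ is proper, the whole homotopy is proper. It joins the inclusion of $\mathcal G_R$ to a map with values in $\mathcal G_{R'}$. Hence $\alpha$ restricts to zero on $\mathcal G_R$. ∎

### 2.6 The proofs of Theorems 1, 2 and 3

*Proof of Theorem 1.* We may assume that $\varepsilon\le\varepsilon_0$. If the theorem fails, there is a sequence as in Proposition 2.2 that converges uniformly to $(V_0,Q_0)$. Taking $R=0$, we obtain $H^*_c(\mathcal G)=0$. This contradicts Lemma 2.6. ∎

*Proof of Theorem 3.* Decrease $\varepsilon$ so that $\varepsilon\le\varepsilon_0$, and apply Proposition 2.2 to the constant sequence. The set $O=\mathcal G\setminus\mathcal G_R$ is open and relatively compact in $\mathcal G$. In the exact sequence
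$$H^j_c(O)\to H^j_c(\mathcal G)\to H_c^j(\mathcal G_R),$$
the second map is zero, so the first is onto.

By Wilder's finiteness theorem [6, §II.17], if $O$ is a relatively compact open subset of a locally compact, locally contractible space $X$, then $H^j_c(O)\to H^j_c(X)$ has finitely generated image. So every $H^j_c(\mathcal G)$ is finite, and Lemma 2.6 shows that $\beta^*\ne0$ in degree $N$.

If $\beta$ were not onto, its closed image would miss an open ball. The generator of $H^N_c(\mathbb R^N)$ can be supported in that ball, so $\beta^*$ would vanish. Finally, the components of $\mathcal G$ are open. A compact one would have infinitely many distinct translates, making $H^0_c(\mathcal G)$ infinite. ∎

*Proof of Theorem 2.* By (H4) and Theorem 3, for every $\varepsilon>0$ there is a nontrivial solution of energy at most $m+\varepsilon$. If none has energy at most $m$, we obtain alternative 2. ∎

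*Proof of Corollary 1.* (i) Here $F=\{0\}$. Put $c=\inf\Psi\le m$. A sign-changing solution has energy at least $2c$. If $c=m$, all solutions of energy below $2m$ therefore have one sign. If $c<m$, Lemma 2.4 shows that a Palais–Smale sequence for $J$ at level $c$ cannot be weakly null. A nonzero weak limit is a solution of energy $c$, and so has one sign. Strict positivity follows from Harnack's inequality.

(ii) In both cases $L$ and $L_0$ have the same space $F$, and $J\ge J_0$. If $u$ is a nontrivial solution with $J(u)\le m$, then
$$m\le J_0(P_0(u))\le J(P_0(u))\le J(u)\le m.$$
So $P_0(u)$ is a ground state on which $J=J_0$. This is impossible in the first case, because ground states vanish nowhere. It is impossible in the second because $Q<Q_0$ a.e. ∎

## 3 On the assumption (H4)

We first check that (H4) is weaker than the usual discreteness and nondegeneracy conditions.

**Lemma 3.1.** *Assume (H1) and (H2). Then (H4) holds if $\mathcal G$ is countable, or if $\dim\ker J_0''(U)<N$ for every $U\in\mathcal G$.*

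*Proof.* The first case is clear. In the second, Lemma 2.5 covers $\mathcal G$ by countably many $C^1$ images of balls of dimension less than $N$. Hence $\beta_0(\mathcal G)$ has measure zero. ∎

The next result gives concrete media. Its second part shows that any medium, in any spectral gap, satisfies (H4) after an arbitrarily small modulation in one direction.

**Proposition 3.1.**

(i) *Let $V_0$ be continuous, positive, periodic and nonconstant. Then $(\lambda V_0,1)$ satisfies (H4) for all large $\lambda$.*

(ii) *Assume (H1). For every large integer $n$ and all sufficiently small $t>0$, the medium $(V_0,\,Q_0+t\cos(2\pi x_1/n))$, of period $n$, satisfies (H4).*

*Proof.* (i) Normalize so that $\min V_0=1$. Let $u_k$ be ground states for $\lambda_k\to\infty$. After normalization in $L^q$, the function $v_k=u_k(\cdot/\sqrt{\lambda_k})$ minimizes
$$\|v\|^2+\int\big(V_0(x/\sqrt{\lambda_k})-1\big)v^2\qquad\text{subject to }\|v\|_q=1.$$
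Testing near a minimum point of $V_0$ shows that this minimum tends to $\inf\{\|v\|^2:\|v\|_q=1\}$. So the integral term tends to $0$, and $(v_k)$ is minimizing for the latter problem. By [11], along a subsequence there are points $y_k$ such that $v_k(\cdot+\sqrt{\lambda_k}\,y_k)$ converges in $H$. It follows that $V_0(y_k)\to1$ and $\beta_0(u_k)-y_k\to0$. Thus a fixed point where $V_0>1$ is not the centre of a ground state when $\lambda$ is large.

(ii) Put $g=\cos(2\pi x_1/n)$, and let the index $t$ refer to the modulated medium. Since $\mathcal G/\mathbb Z^N$ is compact,
$$\int g|U|^q=\Big(\cos\frac{2\pi\beta_0(U)_1}n+o(1)\Big)\int|U|^q\qquad\text{as }n\to\infty,$$
uniformly in $U\in\mathcal G$. Fix $U_*\in\mathcal G$. For large $n$, this integral is positive for $U_*$ and negative for every ground state centred at $\frac n2e_1$.

Fix such an $n$. By Lemma 2.3, $P_t(U_*)\to U_*$ as $t\to0$. The space $F$ does not depend on $t$, so $J_0(P_t(U_*))\le m$. For small $t>0$ we obtain
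$$m_t\le J_t(P_t(U_*))\le m-\frac tq\int g|P_t(U_*)|^q<m.$$

Suppose that, along a sequence $t\to0$, the modulated medium has ground states $U_t$ with $\beta_0(U_t)=\frac n2e_1$. By Lemmas 2.1, 2.2 and 2.4, a subsequence converges to some $U\in\mathcal G$ with the same centre. Then $P_0(U_t)\to U$, and for small $t$
$$m_t\ge J_t(P_0(U_t))\ge m-\frac tq\int g|P_0(U_t)|^q>m.$$
This is a contradiction. ∎

For instance, when $N\ge2$ and $\lambda$ is large, the equation
$$-\Delta u+\big(\lambda(2+\cos2\pi x_1)+W(x)\big)u=|u|^{q-2}u$$
has a nontrivial solution for every bounded $W$ vanishing at infinity. It has infinitely many positive solutions if $W\ge0$ and $W\not\equiv0$. The threshold for $\lambda$ does not depend on $W$. Here every nontrivial solution of the periodic problem belongs to a continuum of translates, so the hypotheses of [1, 14] fail.

We end by showing that (H4) cannot be removed in dimension one.

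**Example 3.1.** Take $N=1$, $q=4$ and $V_0=Q_0=Q=1$. Let $V=100$ on $[0,\frac1{25}]$ and $V=1$ elsewhere. Outside this interval, an $H^1$ solution satisfies $u'^2=u^2-u^4/2$. Hence $|u'|\le|u|\le\sqrt2$ at both endpoints.

If $u\not\equiv0$, we may assume that $u(0)>0$. On the interval, and as long as $u>0$, the function $w=u'/u$ satisfies $w'=100-u^2-w^2$. Thus $w\le5$ and $u\le\sqrt2\,e^{1/5}<2$. Since $w(0)\ge-1$, it follows that $w'\ge71$ and that $u$ stays positive. Then $w(\frac1{25})\ge-1+\frac{71}{25}>1$, a contradiction. So (1.1) has only the trivial solution.
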